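# The exact decay law of one-dimensional wave–heat systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batty, Paunonen and Seifert proved that classical solutions of the one-dimensional wave–heat system have energy $E(t)=o(t^{-4})$. We show that a finite-energy solution is classical for $t>0$ if and only if $\int_0^\infty t^3E(t)\,dt<\infty$, and that the sharp constant in the $t^{-4}$ law is $64e^{-4}$. We deduce this from a theorem that allows arbitrary heat coefficients and rough, degenerate or singular wave coefficients. It gives the asymptotics of each solution and a two-sided decay law that is explicit in the coefficients. It also identifies exactly when the system is exponentially stable. The regularity assumed of the wave coefficients is optimal.

## 1. Introduction

Consider
$$
\begin{gathered}
\varrho u_{tt}=(au_\xi)_\xi\ \text{ on }(-1,0),\qquad m w_t=(kw_\xi)_\xi\ \text{ on }(0,1),\\
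u_t=w,\quad au_\xi=kw_\xi\ \text{ at }\xi=0,\qquad w=0\ \text{ at }\xi=1,
\end{gathered}\tag{1}
$$
with either $au_\xi=0$ or $u=0$ at $\xi=-1$. The coefficients are positive and measurable, and $\varrho,1/a,m,1/k$ are integrable. We call the wave part the *string* and the heat part the *rod*.

### 1.1 Previous results

The best results I know of for classical solutions of (1) are the following.

* For $\varrho=a=m=k=1$, Batty, Paunonen and Seifert [1] proved that the energy is $o(t^{-4})$ and that this rate is optimal. Zhang and Zuazua [2] had treated a constant-coefficient Dirichlet variant using a Riesz basis.
* Paunonen [3] extended the bound $o(t^{-4})$ to positive $\varrho,a\in C^1$, with $m=k=1$. That paper and [4] also give abstract upper bounds in terms of transfer functions.
* For a bounded measurable conductivity $k$ that is bounded below, Heymoß [5] obtained the energy bound $O(t^{-1})$, as part of a study in all dimensions.
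* For power degeneracies at the interface, with exponents $\alpha\in[0,1)$ in the rod and $\beta\in[0,1)$ in the string, Han, Yu and Zuazua [6] found the optimal decay order $\frac{(2-\alpha)(2-\beta)}{2(1-\alpha)+\beta}$. See also the earlier work [7].

Networks and higher-dimensional systems are not considered here.

### 1.2 Normal form

Put
$$y=\int_\xi^0\sqrt{\varrho/a}\in[0,\ell],\qquad r=\int_0^\xi\frac1k\in[0,L],\qquad Z=\sqrt{\varrho a},\qquad d\mu=m\,d\xi .$$
We regard the impedance $Z$ as a function of $y$, so that $Z^{\pm1}\in L^1(0,\ell)$, and $\mu$ as a measure in $r$. More generally, $\mu$ may be **any** finite Borel measure on $[0,L)$ that gives positive mass to every nonempty open subinterval. Write $M(r)=\mu([0,r])$.

The state of the string is $U=(v,p)=(u_t,-au_\xi)$, in the space $H=L^2(Z\,dy)\times L^2(Z^{-1}dy)$. Let
$$\mathcal W(v,p)=(p'/Z,\ Zv'),$$
defined on the absolutely continuous pairs for which the right side lies in $H$.

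Let $H^1_*=\{w\in H^1(0,L):w(L)=0\}$ and $Q(w)=\int_0^L|w'|^2dr$. We call $(w,q,g)\in H^1_*\times\mathbb C\times L^2(\mu)$ a *rod triple* if
$$w'(r)=-q+\int_{[0,r]}g\,d\mu\quad\text{a.e.}\tag{2}$$
By Fubini's theorem, this is equivalent to
$$\int g\bar\phi\,d\mu+\int w'\bar\phi'\,dr=q\,\overline{\phi(0)}\qquad(\phi\in H^1_*).\tag{3}$$

On $X=H\times L^2(\mu)$ define $A(U,w)=(\mathcal WU,g)$. Its domain is given by the following conditions:

* $U\in D(\mathcal W)$, and $(w,p(0),g)$ is a rod triple;
* $v(0)=w(0)$;
* the chosen end condition, $p(\ell)=0$ or $v(\ell)=0$, holds.

Integration by parts, (3) and the Cauchy–Schwarz inequality give
$$\operatorname{Re}\langle Ax,x\rangle=-Q(w),\qquad \|w\|_{L^2(\mu)}^2\le C\,Q(w).\tag{4}$$
The equation $Ax=f$ is solved uniquely by direct integration, and $A^{-1}$ is bounded. By the Lumer–Phillips theorem, $A$ generates a contraction semigroup $T(t)$. The energy of a solution of (1) is $E_x(t)=\frac12\|T(t)x\|^2$, and the solution is classical when $x\in D(A)$. For unit coefficients these notions agree with those of [1].

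### 1.3 New results

We write $\lesssim$ and $\asymp$ for one- and two-sided bounds with constants depending only on the system. We write $f\sim g$ if $f/g\to1$.

**Theorem 1.** *For the system of [1], where $\varrho=a=m=k=1$ and $u_\xi(-1)=0$, the following hold.*

*(a) For every $x\in X$ and every integer $j\ge1$,*
$$\int_0^\infty t^{4j-1}E_x(t)\,dt<\infty\iff T(t)x\in D(A^j)\text{ for some, equivalently all, }t>0 .$$

*(b)* $\displaystyle\lim_{t\to\infty}\ t^4\sup_{0\ne x\in D(A)}\frac{E_x(t)}{E_{Ax}(0)}=\frac{64}{e^4}.$

Since $E_x$ is nonincreasing, (a) implies the $o(t^{-4})$ estimate of [1]. It also excludes behaviour such as $t^{-4}/\log t$, which that estimate permits, and it supplies a converse.

For the general theorem we assume nothing further about the rod. For the string, we assume that $Z$ has an extension to $\mathbb R$ such that, with $b=\log Z$,
$$\sup_{I}\ \langle Z\rangle_I\langle Z^{-1}\rangle_I<\infty,\qquad \int_{\mathbb R}|b(y+h)+b(y-h)-2b(y)|\,dy\le Ch\quad(0<h\le1).\tag{Z}$$
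Here $\langle\cdot\rangle_I$ is the mean over an interval $I$. These are Muckenhoupt's $A_2$ condition and the integral Zygmund condition. They hold when $b$ has bounded variation or is a compactly supported Zygmund function. They remain true after multiplying such a $Z$ by finitely many factors $|y-y_i|^{\kappa_i}$, with distinct $y_i\in[0,\ell]$ and $|\kappa_i|<1$.

The function
$$\Delta(R)=R\int_0^RM^2-\Big(\int_0^RM\Big)^2=\iint_{0<r'<r<R}(M(r)-M(r'))^2\,dr'dr$$
is continuous and strictly increasing, with $\Delta(0)=0$. For $s\ge s_0$, where $s_0\ge4$ is a sufficiently large constant, define $R(s)$ by $s^2\Delta(R(s))=1$. Put
$$z(s)=s\int_0^{1/s}Z\,dy,\qquad J(s)=s^2\int_0^{R(s)}M^2\,dr,\qquad \boxed{\ \Lambda(s)=z(s)R(s)+\frac{J(s)}{z(s)}\ }$$
and extend these functions evenly in $s$. The next theorem says that $\Lambda(s)$ is the lifetime of a wave of frequency $s$.

**Theorem 2.** *Assume (Z). There is a possibly empty family of simple eigenvalues $\lambda_n=-\delta_n+is_n$ of $A$, with $0<\delta_n<1$ and uniformly separated $s_n$, that has the following properties.*

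*(a) The unit eigenvectors $e_n$ form a Riesz basis of their closed span. There are $\omega>0$ and functionals $c_n$, with $\sum|c_n(x)|^2\lesssim\|x\|^2$, such that*
$$T(t)x=\sum_n c_n(x)e^{\lambda_nt}e_n+O(e^{-\omega t}\|x\|).$$

*(b) If $|s_n|\ge s_0$, then $\delta_n\asymp1/\Lambda(s_n)$. There is $C_1$ such that, whenever $\Lambda(s)\ge C_1$, some $s_n$ lies within distance $C_1$ of $s$.*

*(c) For every $x\in X$, either $E_x$ decays exponentially or*
$$E_x(t)\sim\tfrac12\sum_n|c_n(x)|^2e^{-2\delta_nt}.$$

*(d) $T$ is exponentially stable if and only if $\Lambda$ is bounded. Otherwise $\|T(t)A^{-1}\|\sim\sup_n|\lambda_n|^{-1}e^{-\delta_nt}$, and for some $C$,*
$$\Phi(Ct)\lesssim\|T(t)A^{-1}\|\lesssim\Phi(t/C),\qquad \Phi(t)=\sup_{s\ge s_0}\frac{e^{-t/\Lambda(s)}}{s}.$$

**Theorem 3.** *Assume (Z), and suppose that $\Lambda(s)\asymp s^\gamma$ with $\gamma>0$. Then $\|T(t)A^{-1}\|\asymp t^{-1/\gamma}$ for $t\ge1$. For $x\in X$ and integers $j\ge1$,*
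$$\int_0^\infty t^{2j/\gamma-1}E_x(t)\,dt<\infty\iff T(t)x\in D(A^j)\text{ for some, equivalently all, }t>0 .$$

**Corollary 4.** *Assume (Z). Suppose that $\int_0^yZ\asymp y^{1+\kappa}$ and $M(r)\asymp r^\theta$ near $0$, where $\theta>0$. Put*
$$\gamma=\Big|\kappa+\frac1{1+\theta}\Big|.$$
*If $\gamma>0$, Theorem 3 applies. If $\gamma=0$, the system is exponentially stable.*

Three special cases show how this goes beyond the earlier results.

1. Let $\varrho,a$ have bounded variation and positive lower bounds. Let $m,k$ be merely measurable, and comparable to $1$ near the interface. Then $\gamma=\frac12$, so the sharp energy rate is $t^{-4}$. This extends [3]. For real conductivities in one dimension, it improves the $t^{-1}$ of [5] to $t^{-4}$.
2. Let $\varrho=m=1$, $a=|\xi|^\beta$ and $k\asymp\xi^\alpha$, with any $\alpha,\beta<1$. Then $\kappa=\beta/(2-\beta)$ and $\theta=1/(1-\alpha)$, so
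$$\gamma=\frac{|2(1-\alpha)+\beta|}{(2-\alpha)(2-\beta)}.$$
For $\alpha,\beta\in[0,1)$, the order $1/\gamma$ is that of [6]. Here the exponents may be negative and $k$ need not be continuous.
3. Let $\varrho=|\xi|^{-2/3}$ and $a=m=k=1$. Then $\kappa=-\frac12$ and $\theta=1$. Thus the ordinary heat equation stabilises this string **exponentially**.

Non-polynomial laws are also covered; see Section 6. Finally, the bound $Ch$ in (Z) cannot be weakened.

**Theorem 5.** *Let $\Omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\Omega(h)/h\to\infty$ as $h\to0$. There is $Z:\mathbb R\to\{1,2\}$ with $\int|Z(y+h)-Z(y)|\,dy\lesssim\Omega(h)$ such that the system with $\ell=L=1$, $d\mu=dr$ and $p(\ell)=0$ has a classical solution with $\limsup_{t\to\infty}t^4E_x(t)=\infty$.*

**Methods and credit.** The proof rests on an abstract splitting theorem, which takes the place of the Borichev–Tomilov theorem used in [1]. Near-orthogonality of eigenvectors of dissipative operators is a classical idea; see [8]. The modified energy in Section 3 is due to Tarama [9] and was used for observability by Fanelli and Zuazua [10]. We extend it to unbounded $A_2$ weights. The scale $R(s)$ and Lemma 9(a,b) are a string version of Reiffenstein's estimate for Weyl coefficients [11], proved directly here. Theorem 5 is in the spirit of the examples of Castro and Zuazua [12].

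## 2. A splitting theorem

In this section $A$ is any generator of a contraction semigroup $T$ on a Hilbert space. We assume that $A$ has no eigenvalue on $i\mathbb R$, and that for some $d>0$:

**(G)** For every $s\in\mathbb R$, every two-dimensional subspace of $D(A)$ contains $x\neq0$ with $\|(A-is)x\|\ge d\|x\|$.

In the proofs we rescale time so that $d=1$.

**Lemma 6.** *Suppose that $\|x\|=1$ and $\|(A-is)x\|\le\eta d$, where $0<\eta\le10^{-4}$. Then the disc $|\lambda-is|\le d/9$ contains exactly one point of $\sigma(A)$. This point is an algebraically simple eigenvalue within distance $5d\sqrt\eta$ of $is$. Its Riesz projection has norm at most $1+20\sqrt\eta$.*

*Proof.* Replace $A$ by $A-is$, and put $B=I-(I-A)^{-1}$. If $f=(I-A)u$, then $Bf=-Au$. Dissipativity therefore gives $\|Bf\|^2\le\operatorname{Re}\langle Bf,f\rangle$, and the same holds for $B^*$. Hence $\|Bx\|\le\eta$ and $\|B^*x\|\le\sqrt\eta$. By (G), every two-dimensional subspace contains a unit vector $f$ with $\|Bf\|\ge\frac12$.

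Let $\Pi_0$ be the orthogonal projection onto $\mathbb Cx$, and put $B_0=(I-\Pi_0)B(I-\Pi_0)$. Then $\|B-B_0\|\le2\sqrt\eta$. Given a unit vector $u\perp x$, choose $f$ as above in $\operatorname{span}(x,u)$. This gives
$$\|B_0u\|\ge\|B_0f\|\ge\tfrac14 .$$
On $x^\perp$ the operator $B_0$ is thus accretive and bounded below, so it has an inverse of norm at most $4$. It follows that $\|(\zeta-B_0)^{-1}\|\le1/|\zeta|$ for $0<|\zeta|\le\frac18$.

By a Neumann series, $B$ has no spectrum in the annulus $4\sqrt\eta\le|\zeta|\le\frac18$. The same series shows that its Riesz projection $\Pi$ for the circle $|\zeta|=\frac18$ satisfies
$$\|\Pi-\Pi_0\|\le\frac{16\sqrt\eta}{1-16\sqrt\eta}\le20\sqrt\eta<1.$$
So $\Pi$ has rank one. Now apply the spectral correspondence $\zeta=-\lambda/(1-\lambda)$, which maps $|\lambda|\le\frac19$ into $|\zeta|\le\frac18$. ∎

Boundary points of the spectrum are approximate eigenvalues, so Lemma 6 also shows that $\sigma(A)\cap i\mathbb R=\emptyset$.

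**Theorem 7.** *Let $\lambda_n=-\delta_n+is_n$ be the eigenvalues of $A$ with $\delta_n<10^{-4}d$, and let $e_n$ be corresponding unit eigenvectors.*

1. *The $\lambda_n$ are simple, $|s_n-s_m|\ge d/10$ for $n\ne m$, and $(e_n)$ is a Riesz basis of its closed span.*
2. *Write the Riesz projections as $x\mapsto c_n(x)e_n$. Then $Px=\sum c_n(x)e_n$ is a bounded projection commuting with $T$, and $T$ is exponentially stable on $\ker P$.*
3. *Each orbit either decays exponentially or satisfies $\|T(t)x\|^2\sim\sum|c_n(x)|^2e^{-2\delta_nt}$.*
4. *If $\inf\delta_n=0$, then $\|T(t)A^{-1}\|\sim S(t):=\sup_n|\lambda_n|^{-1}e^{-\delta_nt}$.*

*Proof.* **1.** Lemma 6, with $x=e_n$ and $s=s_n$, gives simplicity and separation. The Hermitian form $\mathfrak q(x,x')=-\langle Ax,x'\rangle-\langle x,Ax'\rangle$ is nonnegative, and $\mathfrak q(e_n,e_n)=2\delta_n$. For $n\neq m$,
$$\langle e_n,e_m\rangle=\frac{\mathfrak q(e_n,e_m)}{\delta_n+\delta_m-i(s_n-s_m)}=\Big(\frac{i}{s_n-s_m}+\epsilon_{nm}\Big)\mathfrak q(e_n,e_m),\qquad|\epsilon_{nm}|\le\frac{2\cdot10^{-4}}{(s_n-s_m)^2}.$$

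The Montgomery–Vaughan inequality [13] states that, for real points separated by at least $g$,
$$\Big|\sum_{n\ne m}\frac{u_n\bar u_m}{s_n-s_m}\Big|\le\frac\pi g\sum|u_n|^2.$$
It extends to vectors in a semi-inner product space by taking coordinates. Apply it to $\mathfrak q$, and bound the terms containing $\epsilon_{nm}$ by the Schur test. For finite sums this gives
$$\Big|\,\Big\|\sum\alpha_ne_n\Big\|^2-\sum|\alpha_n|^2\Big|\le100\sum\delta_n|\alpha_n|^2\le10^{-2}\sum|\alpha_n|^2 .\tag{5}$$
This proves part 1.

**2.** Write $c_n(x)=\langle x,f_n\rangle$. Then $A^*f_n=\bar\lambda_nf_n$, and $\|f_n\|\le1+20\sqrt{\delta_n}$ by Lemma 6. The proof of (5) also applies to $A^*$ and the vectors $f_n/\|f_n\|$. By duality,
$$\sum_{\delta_n\le\tau}|c_n(x)|^2\le(1+C\sqrt\tau)\|x\|^2\qquad(0<\tau\le10^{-4}).\tag{6}$$
Thus $P$ is a bounded projection, and it commutes with $T$.

Suppose that a unit vector $x\in D(A)\cap\ker P$ satisfies $\|(A-is)x\|\le\eta:=10^{-10}$. By Lemma 6, some $\lambda_n$ satisfies $|\lambda_n-is|\le5\sqrt\eta$. If $u=\alpha x+\beta e_n$, then $\beta=c_n(u)$, so $|\beta|\le2\|u\|$ and $|\alpha|\le3\|u\|$. Hence
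$$\|(A-is)u\|\le(3\eta+10\sqrt\eta)\|u\|$$
on a two-dimensional space, contradicting (G).

The resolvent of the part of $A$ in $\ker P$ is therefore bounded on $i\mathbb R$. The Gearhart–Prüss theorem gives exponential stability on $\ker P$.

**3.** If $\inf\{\delta_n:c_n(x)\ne0\}>0$, the orbit decays exponentially. Otherwise $F(t)=\sum|c_n(x)|^2e^{-2\delta_nt}$ decays more slowly than every exponential. By (5), for every $\tau>0$,
$$\big|\|T(t)Px\|^2-F(t)\big|\le100\tau F(t)+Ce^{-2\tau t}\|x\|^2 .$$
Since $T(t)(I-P)x$ is exponentially small, the claim follows.

**4.** Testing on the $e_n$ gives $\|T(t)A^{-1}\|\ge S(t)$. Split the expansion at $\delta_n=\tau$ and use (5) and (6). For small $\tau$ we get
$$\|T(t)A^{-1}\|\le(1+C\sqrt\tau)S(t)+Ce^{-\tau t}.$$
The last term is $o(S(t))$. Let $t\to\infty$ and then $\tau\to0$. ∎

## 3. The string

Assume (Z). For $|s|\ge s_0$, define a norm on $\mathbb C^2$ by
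$$|(v,p)|_s^2=z(s)|v|^2+z(s)^{-1}|p|^2 .$$

We use three standard properties of $A_2$ weights [14, Ch. V]:

* The weights $Z^{\pm1}$ are doubling. In particular, $z(s)\asymp z(s')$ when $s\asymp s'$.
* The function $b$ lies in BMO, and $\langle Z^{\pm1}\rangle_I\asymp e^{\pm\langle b\rangle_I}$.
* By the reverse Hölder inequality, there is $\vartheta<1$ such that
$$\langle Z^{\pm1}\rangle_{I'}\lesssim(|I|/|I'|)^{\vartheta}\langle Z^{\pm1}\rangle_I\qquad(I'\subset I).\tag{7}$$

**Lemma 8.** *Let $U\in D(\mathcal W)$, $s\in\mathbb R$ and $F=(is-\mathcal W)U$.*

*(a) If $U(\ell)=0$, then $\|U\|\lesssim\|F\|$.*

*(b) If $|s|\ge s_0$, then $\|U\|+\|F\|\asymp|U(0)|_s+\|F\|$.*

*(c) If $|s|\ge s_0$ and $F=0$, then $\|y(\ell-y)U\|\gtrsim\|U\|$.*

*Proof.* **Smoothing.** Fix an even, nonnegative mollifier in $C_c^\infty(-1,1)$. Let $b_\varepsilon$ be the mollification of $b$ at scale $\varepsilon\le1$, and put $Z_\varepsilon=e^{b_\varepsilon}$. The second derivative of the mollifier is even and has mean zero, so (Z) gives
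$$\|b-b_\varepsilon\|_{L^1}\lesssim\varepsilon,\qquad\|b_\varepsilon''\|_{L^1}\lesssim\varepsilon^{-1}.\tag{8}$$
Since $b\in\mathrm{BMO}$, we have $|b'_\varepsilon|\le K/\varepsilon$ for some $K\ge1$, and $Z_\varepsilon(y)^{\pm1}\asymp\langle Z^{\pm1}\rangle_{(y-\varepsilon,y+\varepsilon)}$.

By (7), $(Z_{2^{-j}\varepsilon}/Z_\varepsilon)^{\pm1}\lesssim2^{j\vartheta}$. Also $Z_{2^{-j}\varepsilon}\to Z$ almost everywhere. Telescoping, and using $|e^u-e^{u'}|\le|u-u'|\max(e^u,e^{u'})$, we obtain
$$\big\|(Z/Z_\varepsilon)^{\pm1}-1\big\|_{L^1}\lesssim\sum_{j\ge0}2^{j\vartheta}\|b_{2^{-j-1}\varepsilon}-b_{2^{-j}\varepsilon}\|_{L^1}\lesssim\varepsilon.\tag{9}$$

**Propagation.** Let $|s|\ge s_0$ and $\varepsilon=K/|s|$. Put
$$Y_1=Z_\varepsilon^{1/2}v,\qquad Y_2=Z_\varepsilon^{-1/2}p,\qquad N=|Y_1|^2+|Y_2|^2,\qquad\beta=b_\varepsilon'/2 .$$
Then $|\beta|\le|s|/2$ and $N(0)\asymp|U(0)|_s^2$. If $F=0$, then
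$$Y_1'=\beta Y_1+is\frac{Z_\varepsilon}{Z}Y_2,\qquad Y_2'=-\beta Y_2+is\frac{Z}{Z_\varepsilon}Y_1 .\tag{10}$$

The modified energy $\mathcal E=N+\frac{2\beta}{s}\operatorname{Im}(Y_1\bar Y_2)$ lies between $N/2$ and $3N/2$. If the two ratios in (10) were equal to $1$, its derivative would be exactly $\frac{2\beta'}s\operatorname{Im}(Y_1\bar Y_2)$. Hence
$$|\mathcal E'|\lesssim\Big(\frac{|\beta'|}{|s|}+|s|\Big|\frac{Z}{Z_\varepsilon}-1\Big|+|s|\Big|\frac{Z_\varepsilon}{Z}-1\Big|\Big)\mathcal E .$$
By (8) and (9), the integral of the bracket is bounded independently of $s$. By Gronwall's inequality, the propagators of (10) are uniformly bounded in both directions.

A general $F=(F_1,F_2)$ adds the source term $-(Z_\varepsilon^{1/2}F_2/Z,\ Z_\varepsilon^{-1/2}ZF_1)$ to (10). Its $L^1$ norm is $\lesssim\|F\|$, by Cauchy–Schwarz and (9). Variation of constants gives
$$N(y)\lesssim N(y')+\|F\|^2\qquad(y,y'\in[0,\ell]).\tag{11}$$

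For $\chi=1$ or $\chi=y(\ell-y)$, (9) also gives
$$\|\chi U\|^2=\int_0^\ell\chi^2N\,dy+O(\varepsilon\sup N).$$
When $s_0$ is large, (11) allows us to absorb the error term. We obtain
$$\|\chi U\|^2+\|F\|^2\asymp N(y)+\|F\|^2\qquad(0\le y\le\ell).$$
This proves all three claims for $|s|\ge s_0$. For $|s|\le s_0$, (a) follows directly from Gronwall's inequality, since $Z^{\pm1}\in L^1$. ∎

We will also use the following identity, valid for smooth $\chi$:
$$\|\mathcal W(\chi U)-\chi\mathcal WU\|=\|\chi'U\|.\tag{12}$$

## 4. The rod

For each real $\sigma$, the Lax–Milgram lemma applied to (3) gives a rod triple $(\psi,1,i\sigma\psi)$, and $\psi\ne0$. Every rod triple of the form $(w,q,i\sigma w)$ satisfies
$$Q(w)=\operatorname{Re}\big(q\,\overline{w(0)}\big).\tag{13}$$

**Lemma 9.** *Let $s\ge s_0$, let $(w,q,g)$ be a rod triple, and put $B=(w(0),q)$.*

*(a) If $g=\lambda w$ with $s/2\le|\lambda|\le2s$, then $|B|_s^2\le36\Lambda(s)Q(w)$.*

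*(b) If in addition $\lambda\in i\mathbb R$, then $\Lambda(s)Q(w)\le36|B|_s^2$.*

*(c) We have $\Lambda\gtrsim1$, and $\Lambda(s')\asymp\Lambda(s)$ for $s\le s'\le2s$.*

*(d) For arbitrary $g$ and $\sigma=\pm s$,*
$$Q(w)\le C\Lambda(s)^{-1}|B|_s^2+2s^{-1}\|i\sigma w-g\|_{L^2(\mu)}^2 .$$

*Proof.* Write $R=R(s)$, $J=J(s)$ and $Q=Q(w)$.

(a) Put $\varphi(r)=q-\lambda w(0)M(r)$. Inserting $w(r)=w(0)+\int_0^rw'$ into (2) gives
$$\varphi(r)=-w'(r)+\lambda\int_0^r(M(r)-M(r'))\,w'(r')\,dr' .$$
On $L^2(0,R)$ the integral operator has Hilbert–Schmidt norm $\sqrt{\Delta(R)}=1/s$. Therefore
$$\int_0^R|\varphi|^2\le9Q.\tag{14}$$
On the other hand, minimising over either coefficient of $\varphi$ gives
$$\int_0^R|\varphi|^2\ge\frac{|q|^2\Delta(R)}{\int_0^RM^2}=\frac{|q|^2}{J},\qquad\int_0^R|\varphi|^2\ge\frac{|\lambda w(0)|^2\Delta(R)}{R}\ge\frac{|w(0)|^2}{4R}.$$
Thus $|q|^2\le9JQ$ and $|w(0)|^2\le36RQ$, which proves (a).

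(b) Write $\lambda=i\sigma$. By (13),
$$\operatorname{Re}\big(\overline{w(0)}\varphi\big)=Q,\qquad \operatorname{Im}(\bar q\varphi)=-\sigma MQ.$$
Square these identities, integrate over $(0,R)$ and use (14). This gives $RQ\le9|w(0)|^2$ and $JQ\le36|q|^2$, which proves (b).

(c) Apply (a) and (b) to the nonzero solution with $\lambda=is'$. They give $\Lambda(s)\asymp|B|_s^2/Q$ and $\Lambda(s')\asymp|B|_{s'}^2/Q$. The two norms are comparable, and $|B|_s^2\ge2Q$ by (13).

(d) Take a nonzero rod triple $(\psi,q_\psi,i\sigma\psi)$. One component of $B_\psi=(\psi(0),q_\psi)$ contributes at least half of $|B_\psi|_s^2$. Rescale the triple so that this component equals the corresponding component of $B$. Then $|B_\psi|_s^2\le2|B|_s^2$, and (b) gives $Q(\psi)\lesssim|B|_s^2/\Lambda(s)$.

Put $w_1=w-\psi$ and $h=i\sigma w-g$. By the choice of scaling, the boundary term in (3) vanishes for $w_1$ tested against itself. So
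$$i\sigma\|w_1\|^2+Q(w_1)=\langle h,w_1\rangle .$$
The imaginary part gives $\|w_1\|\le\|h\|/s$. The real part then gives $Q(w_1)\le\|h\|^2/s$. Finally, $Q(w)\le2Q(\psi)+2Q(w_1)$. ∎

Combining Lemmas 8(b) and 9(d), we obtain for $x=(U,w)\in D(A)$ and $|s|\ge s_0$,
$$Q(w)\le\frac{C}{\Lambda(s)}\big(\|x\|^2+\|(is-A)x\|^2\big)+\frac2{|s|}\|(is-A)x\|^2 .\tag{15}$$

## 5. Proof of Theorem 2

**Step 1: Theorem 7 applies.** If $Ax=isx$, then $w=0$ by (4). Hence $U(0)=0$, and $U=0$ by uniqueness for the ODE. So there are no imaginary eigenvalues.

One component of $U(\ell)$ vanishes for all $x\in D(A)$. Every two-dimensional subspace of $D(A)$ therefore contains some $x\ne0$ with $U(\ell)=0$. For this $x$, put $f=(is-A)x$. Lemma 8(a) and (4) give
$$\|x\|^2\lesssim\|f\|^2+Q(w)\le\|f\|^2+\|f\|\|x\| .$$
Thus (G) holds with some $d\le1$. Theorem 7 now provides the family $(\lambda_n)$ and proves (a) and (c).

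**Step 2: the size of $\delta_n$.** Let $|s_n|\ge s_0$, and write $e_n=(U,w)$. Then $Q(w)=\delta_n$ and $\|(is_n-A)e_n\|=\delta_n$. By (15),
$$\delta_n\le C/\Lambda(s_n)+\delta_n/2.$$
Conversely, Lemmas 8(b) and 9(a,c), together with (4), give
$$1=\|U\|^2+\|w\|^2\lesssim|U(0)|_{s_n}^2+\delta_n^2+\delta_n\lesssim\Lambda(s_n)\delta_n .$$
So $\delta_n\asymp1/\Lambda(s_n)$.

**Step 3: existence of eigenvalues.** Suppose that $\Lambda=\Lambda(s)$ is large. By continuity of $\Lambda$, $|s|$ is then large too. Take a rod triple $(\psi,q,is\psi)$, normalised so that $B=(\psi(0),q)$ has $|B|_s=1$. By (13) and Lemma 9,
$$\operatorname{Re}\big(q\overline{\psi(0)}\big)=Q(\psi)\asymp\Lambda^{-1}.$$

If $z(s)|\psi(0)|^2\ge\frac12$, replace the second component of $B$ by $q-Q(\psi)\psi(0)/|\psi(0)|^2$. Otherwise, replace the first by $\psi(0)-Q(\psi)q/|q|^2$. In either case we get $B_1=(v_1,p_1)\neq0$ with
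$$\operatorname{Re}(p_1\bar v_1)=0,\qquad|B-B_1|_s\lesssim\Lambda^{-1}.$$

Let $\mathcal W_1$ be the restriction of $\mathcal W$ defined by the end condition at $\ell$ and the condition $U(0)\in\mathbb CB_1$. It is skew-symmetric, so $\pm1-\mathcal W_1$ are injective. Variation of constants then shows that they have compact, everywhere defined inverses. Hence $\mathcal W_1$ is skew-adjoint with discrete spectrum.

If $U\ne0$ solves $\mathcal WU=isU$, then $\widetilde U=y(\ell-y)U$ lies in $D(\mathcal W_1)$. By (12) and Lemma 8(c),
$$\|(is-\mathcal W_1)\widetilde U\|\le C\|\widetilde U\|,$$
with $C$ independent of $s$ and $B_1$. So $\mathcal W_1$ has an eigenvalue $is'$ with $|s'-s|\le C$. Normalise its eigenfunction $U_1$ by $U_1(0)=B_1$.

Let $U_2$ solve $\mathcal WU_2=is'U_2$ with $U_2(0)=B-B_1$. Lemma 8(b) gives $\|U_1\|\asymp1$ and $\|U_2\|\lesssim\Lambda^{-1}$. The vector
$$x=\big(U_1+(1-y/\ell)U_2,\ \psi\big)$$
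lies in $D(A)$ and has $\|x\|\gtrsim1$. By (12) and (4),
$$\|(is'-A)x\|\lesssim\|U_2\|+|s'-s|\,\|\psi\|\lesssim\Lambda^{-1/2}.$$
Lemma 6 gives an eigenvalue within distance $C\Lambda^{-1/4}$ of $is'$. For large $\Lambda$ it is one of the $\lambda_n$. This proves (b).

**Step 4: the decay law.** Only finitely many $n$ have $|s_n|<s_0$. If $\Lambda$ is bounded, (b) gives $\inf\delta_n>0$, and (a) gives exponential stability.

If $\Lambda$ is unbounded, (b) and Lemma 9(c) give $\inf\delta_n=0$. So $T$ is not exponentially stable, and Theorem 7(4) applies.

The upper bound by $\Phi(t/C)$ follows from (a) and (b). The finitely many low modes and the remainder decay exponentially, so they are dominated by $\Phi(t/C)$ when $C$ is large.

For the lower bound, enlarge $C_1$ if necessary. If $\Lambda(s)\ge C_1$, test on an $e_n$ with $|s_n-s|\le C_1$ to get
$$\|T(t)A^{-1}\|\gtrsim s^{-1}e^{-Ct/\Lambda(s)}.$$
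The terms of $\Phi(Ct)$ with $\Lambda(s)<C_1$ are at most a constant times one fixed term with $\Lambda(s)\ge C_1$. This proves (d). ∎

## 6. Polynomial rates and examples

**Proof of Theorem 3.** The norm estimate follows from Theorem 2(d). By Theorem 2(b), $\delta_n\asymp|\lambda_n|^{-\gamma}$ for all $n$. Hence
$$\int_0^\infty t^{2j/\gamma-1}\|T(t)Px\|^2dt\asymp\sum|c_n(x)|^2\delta_n^{-2j/\gamma}\asymp\sum|\lambda_n|^{2j}|c_n(x)|^2 .$$
The $\delta_n$ are bounded. For any fixed $t\ge0$, the last sum is therefore finite exactly when $T(t)Px\in D(A^j)$.

The orbit of $(I-P)x$ decays exponentially, so it does not affect convergence of the integral. It remains to show that $T(t)$ maps $\ker P$ into $D(A^j)$ for every $t>0$.

Let $A_0$ be the part of $A$ in $\ker P$. Its resolvent is bounded on $\operatorname{Re}\lambda\ge-\omega/2$. Put $\gamma'=\min(\gamma,1)$, and consider
$$\lambda=-\sigma+is,\qquad \omega/2\le\sigma\le|s|^{\gamma'/2}.$$
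For $x\in D(A)$ let $f=(\lambda-A)x$, so that $(is-A)x=f+\sigma x$. By (4) and (15),
$$\sigma\|x\|^2\le\|f\|\|x\|+Q(w)\le\|f\|\|x\|+C|s|^{-\gamma'}\big((1+\sigma^2)\|x\|^2+\|f\|^2\big).$$
For large $|s|$ we have $C|s|^{-\gamma'}(1+\sigma^2)\le\sigma/2$, and so $\|x\|\lesssim\|f\|$.

Continuing along horizontal segments from $\sigma=\omega/2$, we conclude that the resolvent of $A_0$ exists and is bounded on
$$\{\operatorname{Re}\lambda\ge-|\operatorname{Im}\lambda|^{\gamma'/2},\ |\operatorname{Im}\lambda|\ge C\}.$$

We now use Pazy's criterion [15, Ch. 2, Thm. 4.8]. A contraction semigroup is differentiable for $t>0$ if, for each $\nu>0$, its resolvent exists in some region $\operatorname{Re}\lambda>C_\nu-\nu\log|\operatorname{Im}\lambda|$ and is $O(|\operatorname{Im}\lambda|)$ there for $\operatorname{Re}\lambda\le0$. We have just verified this for $A_0$. Hence $T(t)\ker P\subset D(A^j)$ for all $j$ and all $t>0$. ∎

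**Proof of Corollary 4.** Clearly $\Delta(R)\lesssim R^{2+2\theta}$. For the reverse bound, restrict the double integral to $r'<cR$ and $r>R/2$, with $c$ small. Thus $R(s)\asymp s^{-\nu}$ and $J(s)\asymp s^{\nu}$, where $\nu=1/(1+\theta)$. Since $z(s)\asymp s^{-\kappa}$,
$$\Lambda(s)\asymp s^{-\kappa-\nu}+s^{\kappa+\nu}\asymp s^{\gamma}.\qquad∎$$

**Proof of Theorem 1.** Part (a) is Corollary 4 with $\kappa=0$ and $\theta=1$.

For (b), the eigenvalue equation in [1, Thm. 2.1] can be written as
$$e^{2\lambda}=-\frac{1-\tau}{1+\tau},\qquad\tau=\frac{\tanh\sqrt\lambda}{\sqrt\lambda}.$$
At $\lambda=\lambda_n$ we have $\tau\sim(is_n)^{-1/2}$ as $|s_n|\to\infty$. Taking moduli gives
$$\delta_n=\operatorname{Re}\tau+O(|\tau|^2)\sim(2|s_n|)^{-1/2}.$$

The function $s\mapsto s^{-1}e^{-t/\sqrt{2s}}$ has maximum $8e^{-2}t^{-2}$, attained at $s=t^2/8$. For each $\eta>0$, all but finitely many $n$ satisfy $\delta_n\ge(1-\eta)(2|s_n|)^{-1/2}$. Hence $\limsup t^2S(t)\le8e^{-2}$. By Theorem 2(b) we can choose $s_n=t^2/8+O(1)$, which gives the matching lower bound.

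Theorem 2(d) now gives $t^2\|T(t)A^{-1}\|\to8e^{-2}$. The supremum in (b) equals $\|T(t)A^{-1}\|^2$. ∎

**Two further examples.** In both, $Z=1$.

* Let $\mu$ be Lebesgue measure plus a unit mass at the interface. Then $M(r)=1+r$, so $R(s)\asymp s^{-1/2}$ and $\Lambda(s)\asymp s^{3/2}$. The sharp energy rate is $t^{-4/3}$.
* Let $m=1$ and $k=\xi\log^2(e/\xi)$. Then $M(r)=e^{1-1/r}$, and $\Delta(R)\sim R\int_0^RM^2\asymp R^3e^{-2/R}$ as $R\to0$. Hence $\Lambda(s)\asymp1/R(s)\asymp\log s$. Theorem 2(d) gives $-\log\|T(t)A^{-1}\|\asymp\sqrt t$ for large $t$.

## 7. Proof of Theorem 5

Choose numbers $h_j=3^{-k_j}$, $j\ge1$, with integers $k_j\ge1$, such that $h_{j+1}\le h_j^2$ and $\Omega(h)\ge jh$ for $h\le h_j$. Let $Z=2$ on the layers $(h_j,2h_j)$ and $Z=1$ elsewhere. For $h_{j+1}<h\le h_j$,
$$\int|Z(y+h)-Z(y)|\,dy\le2\sum_i\min(h,h_i)\le2(j+2)h\le6\Omega(h).$$
For $h>h_1$ the required bound is trivial.

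Fix a large $j$ and put $s=\pi/(2h_j)$. For the moment, delete the layers with index greater than $j$. The points
$$0,\ h_j,\ 2h_j,\ \dots,\ h_1,\ 2h_1,\ 1$$
divide $[0,1]$ into intervals whose lengths are odd multiples of $h_j$. Across each interval, the transfer matrix of $\mathcal WU=isU$ is
$$\pm i\begin{pmatrix}0&1/Z\\ Z&0\end{pmatrix}.$$
An interval with $Z=1$ followed by one with $Z=2$ therefore has transfer matrix $\pm\operatorname{diag}(\frac12,2)$.

Consequently, the solution $U_1$ with initial value $(0,1)$ has modulus $2^j$ on $(2h_1,1)$ and satisfies $p(1)=0$. The solution $U_2$ with initial value $(1,0)$ is bounded uniformly in $j$.

Now restore the deleted layers, and redefine $U_1,U_2$ on $[0,2h_{j+1}]$ by solving the equation backwards. This changes them by $O(sh_{j+1})=O(1/s)$.

The function
$$\psi(r)=\frac{\sinh(\sqrt{is}\,(1-r))}{\sqrt{is}\,\cosh\sqrt{is}}$$
gives a rod triple $(\psi,1,is\psi)$ with $\psi(0)=O(s^{-1/2})$. We can therefore solve $\alpha U_1(0)+\beta U_2(0)=(\psi(0),1)$ with $\alpha=1+o(1)$ and $\beta=O(s^{-1/2})$. The vector
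$$x=\big(\alpha U_1+\beta(1-y)U_2,\ \psi\big)\in D(A)$$
satisfies $\|x\|\gtrsim2^j$ and, by (12), $\|(is-A)x\|\lesssim s^{-1/2}$.

Normalise $x$ to be a unit vector. Then $\|(is-A)x\|\le\eta:=C2^{-j}s^{-1/2}$. It follows that $\|Ax\|\le2s$ and $\|T(t)x-e^{ist}x\|\le t\eta$. At $t_j=1/(2\eta)$ we obtain
$$t_j^2\,\|T(t_j)A^{-1}\|\ge\frac{t_j^2}{4s}\gtrsim4^j .$$
The uniform boundedness principle gives $x\in D(A)$ for which $t^4E_x(t)$ is unbounded. ∎

## References

1. C. Batty, L. Paunonen, D. Seifert, *Optimal energy decay in a one-dimensional coupled wave–heat system*, J. Evol. Equ. 16 (2016), 649–664.
2. X. Zhang, E. Zuazua, *Polynomial decay and control of a 1-d hyperbolic–parabolic coupled system*, J. Differential Equations 204 (2004).
3. L. Paunonen, *On polynomial stability of coupled partial differential equations in 1D*, arXiv:1911.06715.
4. S. Nicaise, L. Paunonen, D. Seifert, *Stability of abstract coupled systems*, arXiv:2403.15253.
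5. P. Heymoß, *Decay rates and domain dependence of a coupled wave-heat system with spatially dependent heat coefficients*, arXiv:2609.03980.
6. Z.-J. Han, K. Yu, E. Zuazua, *Optimal decay rate for a degenerate hyperbolic-parabolic coupled system*, SIAM J. Control Optim., accepted (2026).
7. Z.-J. Han, G. Wang, J. Wang, *Explicit decay rate for a degenerate hyperbolic-parabolic coupled system*, ESAIM Control Optim. Calc. Var. 26 (2020), 116.
8. V. È. Katsnelson, *Conditions under which systems of eigenvectors of some classes of operators form a basis*, Funct. Anal. Appl. 1 (1967).
9. S. Tarama, *Energy estimate for wave equations with coefficients in some Besov type class*, Electron. J. Differential Equations (2007), No. 85.
10. F. Fanelli, E. Zuazua, *Weak observability estimates for 1-D wave equations with rough coefficients*, arXiv:1305.0530.
11. J. Reiffenstein, *A quantitative formula for the imaginary part of a Weyl coefficient*, J. Spectr. Theory 13 (2023).
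12. C. Castro, E. Zuazua, *Concentration and lack of observability of waves in highly heterogeneous media*, Arch. Ration. Mech. Anal. 164 (2002).
13. H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974).
14. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
15. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
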